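\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{{\varepsilon}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}

\begin{document}

\title{Logarithmic correction and limit law for the front of the supercritical contact process on a homogeneous tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contact process on the homogeneous tree of degree $d+1\ge 3$, started from one site, at any infection rate for which it can survive. Let $H_n$ be the first time at which the infection reaches distance $n$. We show that there are $\mu,\theta>0$ such that, conditionally on survival, $H_n-\mu n-\frac{3}{2\theta}\ln n$ converges in distribution to a randomly shifted Gumbel law for minima. The farthest infected site at time $t$ lies at distance $t/\mu-\frac{3}{2\theta\mu}\ln t$, up to a tight error. We find the asymptotic law of this error and prove that the numbers of infected sites at the nearby levels converge jointly in distribution. The number of families that reach the front is asymptotically mixed Poisson. Linear growth of the maximal distance was known from the work of Lalley; our results give the analogues of the theorems of Bramson, Lalley--Sellke, and A\"{\i}d\'ekon for this interacting system, in both survival phases.
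\end{abstract}

\section{Introduction}

We consider an infection spreading on the homogeneous tree $\T$ of degree $d+1$, where $d\ge2$. An infected vertex recovers at rate one and infects each of its neighbors at rate $\lambda$. Let $\xi_t$ be the set of infected vertices at time $t$, with $\xi_0=\{o\}$, where $o$ is the root. The distance from $o$ to $x$ is denoted by $|x|$ and is called the level of $x$.

This contact process has two critical values $\lambda_1<\lambda_2$ \cite{Pem,Lig96,Sta}; see \cite[Part I]{Lig} for an account. It dies out if $\lambda\le\lambda_1$. If $\lambda_1<\lambda\le\lambda_2$, it survives with positive probability but eventually leaves every finite set (weak survival). If $\lambda>\lambda_2$, it can also survive locally (strong survival). Our only assumption is that $\lambda>\lambda_1$. In this case there is $c_0>0$ such that
\begin{equation}\label{growth}
\E|\xi_t|\ge e^{c_0t},\qquad t\ge0
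\end{equation}
(see \cite{MS,MSZ} and \cite[Proposition 2.1]{LSu}).

Let $\tau(x)\in[0,\infty]$ be the first time at which $x$ is infected. The front can be described by either of the quantities
\[
H_n=\min_{|x|=n}\tau(x),\qquad R_t=\max_{x\in\xi_t}|x|,
\]
with $R_t=-\infty$ if $\xi_t=\emptyset$. Building on \cite{LS98}, Lalley \cite{Lal} showed that, in the weak survival phase, $R_t/t$ converges to a positive constant almost surely on the event of survival. Hueter \cite{Hue} treated anisotropic infection rates. We are not aware of earlier results on the second-order term or on the limiting fluctuations of $R_t$ or $H_n$, for any $\lambda>\lambda_1$.

Two related models are well understood and behave quite differently from each other. For the contact process on $\Z$, the right edge has Gaussian fluctuations of order $\sqrt t$ \cite{GP,Kuc}. For branching Brownian motion, the maximum lags behind its linear term by a multiple of $\ln t$ \cite{Bra}, and its limit law is a Gumbel law shifted by the logarithm of a martingale limit \cite{LS87}. For branching random walks, the logarithmic correction was found in \cite{AR,HS}, convergence in law was proved by A\"{\i}d\'ekon \cite{Aid} (see also \cite{BDZ}), and the process seen from its tip was described by Madaule \cite{Mad}.

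Without recoveries, the times $\tau(x)$ would form a branching random walk. With recoveries they do not. A vertex may recover and be reinfected from behind, possibly by way of a sibling. Thus the increments of $\tau$ along a ray depend on the whole past, and different subtrees influence one another at all times. The usual comparisons with branching processes, which either suppress some reinfections or allow several particles at a site, need not preserve even the linear term.

In the present paper, we determine the position of the front to constant order and find its limit law, for all $d\ge2$ and $\lambda>\lambda_1$. Our main result (Theorem~\ref{main}) shows that the front behaves like that of a branching random walk, including the coefficient $3/2$ and the random shift.

The reason is that the infection reaches the front at a speed that is exponentially unlikely along any given ray. A reinfection from far behind can affect the front only if a second infection path crosses the same long stretch at about the same speed, and this has an additional exponential cost. Conditionally on the early history, different subtrees then make rare and almost independent contributions to the front, which leads to a mixed Poisson limit.

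To turn this into a proof, we compare the process in a subtree with two processes, in which the parent of the subtree is never, or always, infected. The places from which these two processes have identical hitting times give an exact renewal structure. This construction is in the spirit of Kuczek's break points \cite{Kuc} and of Ornstein--Zernike theory \cite{CI}; for the use of repeated renewal attempts in that theory, see \cite{DM}. We then estimate the first two factorial moments of the number of sites near the front. The two-level barrier and the truncation used here are taken from \cite{AS,Aid}, and the idea of counting ancestors a bounded number of generations before the end is taken from \cite{BDZ}.

Section~\ref{results} contains the statements. The renewal structure is constructed in Section~\ref{renewal}, the moments are estimated in Section~\ref{moments}, and the proof of the theorem is completed in Section~\ref{proofs}.

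\section{Main results}\label{results}

We write $\T(x)$ for the subtree formed by $x$ and its descendants, and $x_j$ for the ancestor of $x$ at level $j\le|x|$. We use the conventions $e^{-\infty}=0$ and $0^0=1$. The position of the front is determined by the function
\begin{equation}\label{phi}
\phi(s)=-\lim_{|x|\to\infty}\frac1{|x|}\ln\E e^{-s\tau(x)},\qquad s>0.
\end{equation}

\begin{proposition}\label{constants}
The limit in (\ref{phi}) exists. The function $(\phi(s)-\ln d)/s$ attains its supremum $\mu$ over $(0,\infty)$, and $\mu>0$.
\end{proposition}

Let $\theta$ be a point at which the supremum is attained (the theorem below implies that there is only one). Put $\gamma=\theta\mu$ and
\[
\bar H_n=\mu n+\frac3{2\theta}\ln n,\qquad \bar R_t=\frac t\mu-\frac3{2\gamma}\ln t .
\]

\begin{theorem}\label{main}
Let $d\ge2$ and $\lambda>\lambda_1$. There is a random variable $Z\in[0,\infty)$ such that $\{Z>0\}$ coincides almost surely with the event of survival, and the following statements hold.

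(i) For each $z\in\R$,
\begin{equation}\label{mainH}
\lim_{n\to\infty}\P(H_n>\bar H_n+z)=\E\exp\{-Ze^{\theta z}\}.
\end{equation}
More generally, let $N_{k,n}$ be the number of vertices at level $k$ having a descendant $y$ with $|y|=n$ and $\tau(y)\le\bar H_n+z$. Then, for each $q\in[0,1]$,
\begin{equation}\label{mainP}
\lim_{k\to\infty}\limsup_{n\to\infty}\Big|\E q^{N_{k,n}}-\E\exp\{-(1-q)Ze^{\theta z}\}\Big|=0.
\end{equation}

(ii) There is $\kappa_R\in(0,\infty)$ such that
\begin{equation}\label{mainR}
\lim_{t\to\infty}\sup_{n\in\Z}\Big|\P(R_t<n)-\E\exp\{-\kappa_RZe^{-\gamma(n-\bar R_t)}\}\Big|=0.
\end{equation}
Moreover, let $f:\Z\to[0,\infty]$ vanish for all sufficiently negative arguments, $f\not\equiv0$. There is $\kappa_f\in(0,\infty)$ such that, if $t\to\infty$ and $n-\bar R_t\to z\in\R$ with $n\in\Z$, then
\begin{equation}\label{mainF}
\E\exp\Big\{-\sum_{x\in\xi_t}f(|x|-n)\Big\}\to\E\exp\{-\kappa_fZe^{-\gamma z}\}.
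\end{equation}
In this limit, the numbers $\#\{x\in\xi_t:|x|=n+i\}$, $i\in\Z$, converge jointly in distribution.
\end{theorem}

\begin{remark}[Interpretation]
(a) Conditionally on survival, $H_n-\bar H_n$ converges in distribution to $\theta^{-1}\ln(\mathcal E/Z)$, where $\mathcal E$ is a standard exponential variable independent of $Z$. The family $R_t-\bar R_t$ is tight on survival. Since $R_t$ is an integer, the limit law depends on the fractional part of $\bar R_t$.

(b) Formula (\ref{mainP}) says that the number of families reaching the front is approximately Poisson with the random mean $Ze^{\theta z}$.

(c) The variable $Z$ plays the role of the limit of the derivative martingale. By Proposition~\ref{poisson} below, $\P(H_n>\bar H_n+z\,|\,\cF_t)$ approaches $\exp\{-Ze^{\theta z}\}$ as $n\to\infty$ and then $t\to\infty$, where $\cF_t$ is the history up to time $t$.
\end{remark}

\begin{remark}[Relation to \cite{Lal}]
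In the weak survival phase, $1/\mu$ equals the speed found by Lalley, since both are limits of $R_t/t$. In that phase the distance to the nearest infected site also grows linearly \cite{Lal}. This inner front is not studied here.
\end{remark}

\section{Hitting times and the renewal structure}\label{renewal}

The letters $C,c$ denote positive constants that depend on $d$ and $\lambda$, and in this section also on $s$. Further dependence is shown by subscripts.

\subsection{Hitting times}
We use the graphical construction, with recovery marks of rate one at the vertices and arrows of rate $\lambda$ on the oriented edges. Let $\cF_t$ be generated by the marks and arrows up to time $t$.

For $x\ne o$, the \emph{free process} from $(x,t)$ is the contact process on $\T(x)$ started at time $t$ from $\{x\}$. The \emph{wired process} is defined in the same way, except that every arrow from the parent of $x$ to $x$ (a \emph{source arrow}) infects $x$. At time $\tau(x)$, the only infected site of $\T(x)$ is $x$. Therefore,
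\begin{equation}\label{sandwich}
\text{free process from }(x,\tau(x))\ \subset\ \xi\cap\T(x)\ \subset\ \text{wired process from }(x,\tau(x))
\end{equation}
at all later times. The same is true if $\xi$ is replaced by a free or wired process started at an ancestor of $x$. In particular, the lemmas of Sections~\ref{renewal} and~\ref{moments} hold, with the same proofs, for the free process in place of $\xi$. We can also take $x=o$ in (\ref{sandwich}) by declaring one neighbor of $o$ to be its parent. Since $\T$ is covered by two of the resulting subtrees, upper bounds on expected numbers of descendants extend to $o$.

Let $T_n^0\ge T_n^1$ be the times at which the free and wired processes from $(x,0)$ first reach a given descendant $n$ generations below $x$. Put $F^0_n(s)=\E e^{-sT^0_n}$ and $F^1_n(s)=\E e^{-sT^1_n}$. Fix a ray $o=x_0,x_1,\ldots$ and write $\tau_j=\tau(x_j)$. By (\ref{sandwich}) and the strong Markov property, on $\{\tau_i<\infty\}$,
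\begin{equation}\label{cond}
F^0_{n-i}(s)\le\E\big[e^{-s(\tau_n-\tau_i)}\,\big|\,\cF_{\tau_i}\big]\le F^1_{n-i}(s),\qquad i\le n.
\end{equation}

\begin{lemma}\label{laplace}
Let $s>0$ and $K_s=1+\lambda/s$.

(a) The limit (\ref{phi}) exists and is concave and non-decreasing in $s$. It satisfies $\ln(1+s/\lambda)\le\phi(s)\le\ln(1+(1+s)/\lambda)$, and
\[
K_s^{-1}\le e^{n\phi(s)}F_n^0(s)\le1\le e^{n\phi(s)}F^1_n(s)\le K_s .
\]

(b) If $\sigma$ is a random index with $\{\sigma=j\}\in\cF_{\tau_j}$ for all $j$, then $\E[e^{\sigma\phi(s)-s\tau_\sigma};\sigma<\infty]\le K_s^2$.

(c) The number $\eps_s=2\phi(s/2)-\phi(s)$ is strictly positive.
\end{lemma}
\proof
(a) By (\ref{cond}), applied to the free and wired processes, $F_n^0$ is supermultiplicative and $F_n^1$ is submultiplicative. The wired process is the union of the free processes started at time zero and at the times of the source arrows. Hence $F_n^1\le(1+\lambda\int_0^\infty e^{-st}dt)F_n^0=K_sF_n^0$. Fekete's lemma gives the displayed bounds, and (\ref{cond}) gives (\ref{phi}). Each $-\ln F_n^0$ is concave and non-decreasing. Finally, $F_1^0\ge\lambda/(1+\lambda+s)$ and $F_1^1\le\lambda/(\lambda+s)$.

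(b) Conditioning at $\tau_\sigma$ and using (\ref{cond}) and (a), we get, for every $n$,
\[
K_s\ge e^{n\phi(s)}\E e^{-s\tau_n}\ge K_s^{-1}\E[e^{\sigma\phi(s)-s\tau_\sigma};\sigma\le n].
\]

(c) Since $\phi$ is positive and concave, $\eps_s\ge0$. Suppose that $\eps_s=0$, and let $\Delta_n=s\tau_n-n\phi(s)$. Then $\E e^{-\Delta_n}\le K_s$ and $\E e^{-\Delta_n/2}\ge K_{s/2}^{-1}$. By the Paley--Zygmund inequality, $\P(\Delta_n\le C)\ge c$ for all $n$. Thus, with probability at least $c$, we have $\Delta_n\le C$ for infinitely many $n$.

For fixed $l$, on $\{\tau_n<\infty\}$, the probability $\P(\tau_{n+l}\le\tau_n+1\,|\,\cF_{\tau_n})$ is bounded below by a positive constant. Apply the conditional Borel--Cantelli lemma along each residue class modulo $l$. It shows that, on the above event, $\inf_n\Delta_n\le C+s-l\phi(s)$ almost surely. As $l$ is arbitrary, $\P(\inf_n\Delta_n=-\infty)\ge c$. But (b) implies that $\P(\inf_n\Delta_n<-a)\le K_s^2e^{-a}$ for all $a$, a contradiction.
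\qed

\medskip
\noindent\emph{Proof of Proposition~\ref{constants}.} By (\ref{growth}) and Lemma~\ref{laplace}(a),
\[
\infty=\int_0^\infty e^{-c_0t}\,\E|\xi_t|\,dt\le c_0^{-1}\sum_x\E e^{-c_0\tau(x)}\le C\sum_nd^ne^{-n\phi(c_0)} .
\]
Hence $\phi(s)\le\ln d$ for $s\le c_0$. The continuous function $(\phi(s)-\ln d)/s$ is therefore non-positive on $(0,c_0]$. By Lemma~\ref{laplace}(a), it is positive for large $s$ and tends to zero at infinity.
\qed

\medskip
The following standard coupling expresses a discrepancy between the free and wired processes in terms of two independent infections.

\begin{lemma}\label{coupling}
Let $\xi^0$ and $\xi^1$ be the processes on $\T(x)$, without and with the source arrows, started from the same finite set. This pair can be realized together with a wired process $\xi'$ from $(x,0)$, independent of $\xi^0$, so that $\xi^1_t\setminus\xi^0_t\subset\xi'_t$ for all $t$.
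\end{lemma}
\proof
Take two independent graphical constructions. Build $\xi^0$ from the first and $\xi'$ from the second. Let the sites of $\xi^1\setminus\xi^0$ and the source use the marks and arrows of the second. The resulting pair $(\xi^0,\xi^1)$ has the same jump rates as the original one, and every jump preserves the inclusion.
\qed

\subsection{Cut points}
For $i\le n$, we write $i\to n$, and call $i$ a \emph{cut point} for $x_n$, if $\tau_n<\infty$ and the free and wired processes from $(x_i,\tau_i)$ reach each of $x_{i+1},\ldots,x_n$ at the same time. By (\ref{sandwich}), these times are then $\tau_{i+1},\ldots,\tau_n$. The event $\{i\to n\}$ belongs to $\cF_{\tau_n}$. For $i\le j\le n$,
\begin{equation}\label{trans}
i\to n\ \text{ implies }\ i\to j,\qquad\text{and}\qquad i\to j,\ j\to n\ \text{ imply }\ i\to n .
\end{equation}
To see the second implication, note that both processes from $(x_i,\tau_i)$ reach $x_j$ at time $\tau_j$. Inside $\T(x_j)$, both lie between the two processes from $(x_j,\tau_j)$.

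Let $\sigma=\min\{j:T_j^1<T_j^0\}$ and $\alpha_n=e^{n\phi(s)}\E[e^{-sT_n^0};\sigma>n]$.

\begin{lemma}\label{gap}
Let $s>0$.

(a) $c\le\alpha_n\le1$ for all $n$.

(b) For $i\le j\le n$, on $\{\tau_i<\infty\}$,
\[
e^{(n-i)\phi(s)}\,\E\big[e^{-s(\tau_n-\tau_i)};\ \text{no }k\in[i,j)\text{ satisfies }k\to n\,\big|\,\cF_{\tau_i}\big]\le Ce^{-c(j-i)} .
\]
\end{lemma}
\proof
For $l\ge0$, let $J_l$ be the event that $T_l^0$ precedes the first source arrow, and let $\beta_l=\E[e^{-sT^0_l};J_l]>0$. On $J_l$, the two processes coincide up to time $T_l^0$, and we apply Lemma~\ref{coupling} from that time on.

Suppose that $\sigma=m>l$. Then, by time $T^1_m$, the process $\xi^0$ has reached generation $m-1$ of the ray, and $\xi'$ has reached generation $m$. The maximum of these two independent passage times is at least their average. Hence, by (\ref{cond}) and Lemma~\ref{laplace}(a),
\begin{equation}\label{twopaths}
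\begin{split}
\E[e^{-sT_m^1};J_l,\sigma=m]&\le\beta_l\,F^1_{m-1-l}(s/2)\,F^1_m(s/2)\\
&\le C\beta_l\,e^{-l\phi(s/2)}e^{-(m-l)(\phi(s)+\eps_s)} .
\end{split}
\end{equation}

(a) The upper bound follows from Lemma~\ref{laplace}(a). Let $n\ge l$. Using $T_n^0\ge T_n^1$, (\ref{cond}), and (\ref{twopaths}), we obtain
\[
\begin{split}
\alpha_n&\ge e^{n\phi(s)}\Big(\beta_lF^0_{n-l}(s)-\sum_{m=l+1}^n\E[e^{-sT_m^1};J_l,\sigma=m]\,F^1_{n-m}(s)\Big)\\
&\ge\beta_le^{l\phi(s)}\big(K_s^{-1}-Ce^{-l\phi(s/2)}\big).
\end{split}
\]
Fix $l$ for which this is positive. For $n<l$, use $\alpha_n\ge\beta_n>0$.

(b) Let $\tilde\P$ be the probability measure whose density with respect to $\P(\cdot\,|\,\cF_{\tau_i})$ is proportional to $e^{-s\tau_n}$. For $i\le k\le n$, let $k'$ be the first $m\in(k,n]$ for which $k\to m$ fails, with $k'=\infty$ if $k\to n$. Then $\{k'=m\}\in\cF_{\tau_m}$. By (\ref{cond}), part (a), and (\ref{twopaths}) with $l=0$,
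\[
\tilde\P(k'=\infty\,|\,\cF_{\tau_k})\ge c,\qquad\tilde\P(k'=m\,|\,\cF_{\tau_k})\le Ce^{-\eps_s(m-k)} .
\]
Thus $\tilde\E[e^{\delta(k'-k)};k'<\infty\,|\,\cF_{\tau_k}]\le1-c/2$ for some $\delta>0$. Put $k_0=i$ and $k_{r+1}=k_r'$. If $[i,j)$ contains no cut point, then $j\le k_r<\infty$ for some $r$. This has $\tilde\P$-probability at most $e^{-\delta(j-i)}\sum_{r\ge0}(1-c/2)^r$. The normalizing constant of $\tilde\P$ is bounded by (\ref{cond}).
\qed

\medskip
From now on, let $V(x)=\theta(\tau(x)-\mu|x|)$. Since $\phi(\theta)=\ln d+\gamma$,
\begin{equation}\label{boundary}
d^ne^{-V(x_n)}=e^{n\phi(\theta)-\theta\tau_n}.
\end{equation}
A \emph{piece} is a finite real sequence $(v_0,\ldots,v_L)$ with $v_0=0$. It has length $L$, increment $X=v_L$, and oscillation $W=\max_{i,j}|v_i-v_j|$.

For the free process from $(x,0)$, with generations counted from $x$, let $I_l$ be the event that $0\to l$ and no $j\in(0,l)$ satisfies $j\to l$. With $v_j=\theta(T^0_j-\mu j)$, define a measure on pieces by
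\[
Q(\cdot)=\sum_{l\ge1}d^l\,\E\big[e^{-v_l};\ I_l,\ (v_0,\ldots,v_l)\in\cdot\,\big].
\]
For $u=x_i$ with $\tau(u)<\infty$, and with $v_j=V(x_{i+j})-V(u)$, define also
\[
Q_u(\cdot)=\sum_{l\ge0}d^l\,\E\big[e^{-v_l};\ \text{no }k\in[i,i+l)\text{ satisfies }k\to i+l,\ (v_0,\ldots,v_l)\in\cdot\,\big|\,\cF_{\tau(u)}\big].
\]
By symmetry, $Q_u$ does not depend on the choice of the ray below $u$. It gives mass one to the piece of length zero.

\begin{lemma}\label{pieces}
(a) $Q$ is a probability measure, $\E_QX=0$, and
\[
\int e^{c(L+W)}\,dQ+\int e^{c(L+W)}\,dQ_u\le C.
\]
Under $Q$, the pair $(L,X)$ has a bounded density on $\Z\times\R$, and both $L=1$ and $L=2$ have positive probability.

(b) Let $S$ be the path obtained by concatenating a piece distributed according to $Q_u$ and independent pieces with law $Q$. Let $\cR_m$ be the event that one of the pieces ends at $m$. For measurable $\Phi\ge0$,
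\[
\E\Big[\sum_y\Phi\big((V(y_{|u|+j})-V(u))_{j\le m}\big)\,\Big|\,\cF_{\tau(u)}\Big]=\int\E_Q\big[e^{S_m}\Phi((S_j)_{j\le m});\cR_m\big]\,dQ_u ,
\]
where the sum is over $y\in\T(u)$ with $|y|=|u|+m$ and $\tau(y)<\infty$.
\end{lemma}
\proof
By (\ref{trans}), the cut points for $x_n$ in $[i,n]$ are exactly $k_0<\cdots<k_r=n$ if and only if the following conditions hold. First, no $k\in[i,k_0)$ satisfies $k\to k_0$. Second, for each $p\ge1$, we have $k_{p-1}\to k_p$, and no $k\in(k_{p-1},k_p)$ satisfies $k\to k_p$.

The $p$-th of the latter events belongs to $\cF_{\tau_{k_p}}$. It is the event $I_{k_p-k_{p-1}}$ for the graphical construction seen from $(x_{k_{p-1}},\tau_{k_{p-1}})$, and on it the hitting times are those of the free process from that point. The strong Markov property therefore factorizes the expectation. This proves (b), once we know that $Q$ has mass one.

The same decomposition shows that, for every $s>0$ and $n\ge1$,
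\[
\alpha_n=\sum_{l=1}^n\pi_l\,\alpha_{n-l},\qquad\text{where }\pi_l=e^{l\phi(s)}\E[e^{-sT^0_l};I_l].
\]
By Lemma~\ref{gap}(a), the generating function of $(\alpha_n)$ is finite on $[0,1)$ and infinite at $1$. Hence $\sum_l\pi_l=1$. For $s=\theta$, this says that $Q$ is a probability measure. For general $s$, since $\phi(s)\le\ln d+\mu s$, it gives $\E_Qe^{-(s/\theta-1)X}\ge1$.

By Lemma~\ref{gap}(b) and (\ref{boundary}), both $Q$ and $Q_u$ give mass at most $Ce^{-cl}$ to $\{L=l\}$ (for $Q$, take $i=1$). By definition, they give mass at most $d^le^{-w}$ to $\{L=l,X>w\}$. Since hitting times increase along a ray, $X\ge-\gamma L$ and $W\le|X|+2\gamma L$. The exponential moments follow. The function $\E_Qe^{-rX}$ is thus differentiable at $r=0$, where it has a minimum, so $\E_QX=0$.

Since $T_l^0$ is the time of an arrow, its density at $t$ is at most
\[
\lambda\P(T^0_{l-1}\le t)\le\lambda e^{\theta t-(l-1)\phi(\theta)}.
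\]
By (\ref{boundary}), the density of $(L,X)$ is bounded. Clearly $\P(I_1)>0$. Finally, $I_2$ occurs if $x$ infects its child on the ray, the child recovers, is reinfected by $x$, and infects the next vertex, while nothing else happens at these vertices.
\qed

\section{Asymptotics of the first two moments}\label{moments}

We start with a ballot theorem. Let $S$ be the concatenation of independent pieces with law $Q$, now without an initial piece. Let $\Lambda_r$ and $\Sigma_r$ be the total length and total increment of the first $r$ pieces, and let $\nu=\E_QL$ and $\varsigma^2=\E_QX^2$. For $a\ge0$, put $A^0_r(a)=\{a+\Sigma_p\ge0,\ p\le r\}$.

We use the following classical facts about centered random walks whose steps have a density and an exponential moment (see \cite{Koz}, \cite[Section 2]{Aid}, and \cite[Theorems 1 and 3]{DW}). For $a,w\ge0$ and $r\ge1$,
\begin{gather}
Q(A_r^0(a))\le C(1+a)r^{-1/2},\label{k1}\\
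Q\big(A_r^0(a),\ a+\Sigma_r\in[w,w+1]\big)\le C(1+a)(1+w)r^{-3/2}.\label{k2}
\end{gather}
Also, as $r\to\infty$,
\begin{equation}\label{k3}
\sqrt r\,Q\big(A_r^0(a),\ \Sigma_r/(\varsigma\sqrt r)\in\cdot\,\big)\to U^0(a)\,\P(\rho\in\cdot)\quad\text{weakly},
\end{equation}
where $\rho$ has density $we^{-w^2/2}$ on $(0,\infty)$, and $U^0(a)/a$ tends to a positive constant as $a\to\infty$.

\begin{lemma}\label{ballot}
(a) For $n\ge1$, $a,w\ge0$, and $h\in\R$,
\[
Q\Big(\cR_n,\ \min_{j\le n/5}S_j\ge-a,\ \min_{4n/5\le j\le n}S_j\ge h,\ S_n-h\in[w,w+1]\Big)\le\frac{C(1+a)(1+w)}{n^{3/2}} .
\]

(b) There are non-negative functions $U,\hat U$ on $[0,\infty)$, of at most linear growth and positive for large arguments, with the following property. Let $a\ge0$, $h_n=O(\ln n)$, $m_n/n\to1/2$, and let $G$ be bounded and measurable with compact support. Then
\begin{multline*}
n^{3/2}\,\E_Q\Big[G(a+S_n-h_n);\ \cR_n,\ \min_{j\le m_n}(a+S_j)\ge0,\ \min_{m_n<j\le n}(a+S_j)\ge h_n\Big]\\
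\to U(a)\int_0^\infty G(w)\hat U(w)\,dw .
\end{multline*}
\end{lemma}
\proof
\emph{A local estimate.} Let $p_r(m,w)$ be the density of $(\Lambda_r,\Sigma_r)$. By Lemma~\ref{pieces}(a), the characteristic function of $(L,X)$ is square integrable on $[-\pi,\pi]\times\R$, vanishes at infinity, and has modulus less than one off the origin. Fourier inversion, as in \cite[Section XV.5]{Fel}, gives the local limit theorem
\[
\sup_{m,w}\Big|r\,p_r(m,w)-g_2\Big(\frac{m-r\nu}{\sqrt r},\frac w{\sqrt r}\Big)\Big|\to0,
\]
where $g_2$ is a non-degenerate Gaussian density. In particular, $p_r\le C/r$.

For $r\ge2$, split the pieces into two halves. On $\{\Lambda_r=m\}$, the length of one half differs from its mean by at least $|m-r\nu|/2$. Chebyshev's inequality for that half and the density bound for the other give $p_r(m,w)\le C(m-r\nu)^{-2}$. The terms with $|m-r\nu|>A\sqrt m$ thus contribute at most $C/(A\sqrt m)$ to the sum over $r$, and the others form a Riemann sum. Hence
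\begin{equation}\label{local}
q_m(w):=\sum_{r\ge2}p_r(m,w)=m^{-1/2}\big(g(w/\sqrt m)+o(1)\big)
\end{equation}
uniformly in $w$, where $g$ is a positive multiple of a centered Gaussian density.

\emph{Proof of (a).} We may assume that $n$ is large. Let $r_0=\lfloor n/(10\nu)\rfloor$, and sum over the number $r\le n$ of pieces that make up $[0,n]$. Up to an error $Ce^{-cn}$, we may assume that $r\ge2r_0+2$, and that the first $r_0$ pieces and the last $r_0$ pieces each have total length at most $n/5$. The first group satisfies $A^0_{r_0}(a)$. The last group, read backwards, satisfies $A^0_{r_0}(w+1)$ for the walk with steps $-X$. Given both groups, the middle pieces have a prescribed total length $m\ge3n/5$, and their total increment lies in a prescribed unit interval. The claim follows from (\ref{k1}) and (\ref{local}).

\emph{The barrier inside the pieces.} Let $A_r(a)=\{a+S_j\ge0,\ j\le\Lambda_r\}$. We claim that (\ref{k3}) holds for $A_r(a)$, with a function $U\le U^0$ such that $U(a)/U^0(a)\to1$ as $a\to\infty$.

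For fixed $p_0$, the Markov property and (\ref{k1}) show that (\ref{k3}) holds for $A_{p_0}(a)\cap A_r^0(a)$, with the constant $U_{p_0}(a)=\E_Q[U^0(a+\Sigma_{p_0});A_{p_0}(a)]$. This constant is asymptotic to $U^0(a)$ as $a\to\infty$. If this event occurs and $A_r(a)$ does not, then, for some $p\in(p_0,r]$, the oscillation of the $p$-th piece exceeds $a+\Sigma_{p-1}$. By (\ref{k2}) before that piece and (\ref{k1}) after it, this has probability at most
\[
C(1+a)\,\E_Q(1+W)^3\sum_{p_0<p\le r}\frac{1}{p^{3/2}(r-p+1)^{1/2}}\le\frac{C(1+a)}{\sqrt r}\big(p_0^{-1/2}+r^{-1/2}\big).
\]
The claim follows, with $U=\lim_{p_0\to\infty}U_{p_0}$. The same argument applies to the reversed pieces $(v_{L-j}-v_L)_{j\le L}$. We denote the corresponding objects by $A_r^*$, $\Sigma_r^*$, $U^*$.

\emph{Proof of (b).} Here the constants may depend on $a$ and $G$. Fix $\eps\in(0,1/2)$, put $r_0=\lfloor(1-\eps)n/(2\nu)\rfloor$, and again separate the first and the last $r_0$ pieces. Consider the outcomes in which some piece has $L+W>n^{1/4}$, or some run of consecutive pieces has total length more than $n^{2/3}$ away from its mean. They contribute $O(n^{-2})$, and can be removed or restored at will. For the other outcomes, the middle part has length $m=\eps n+O(n^{2/3})$ and contains $m_n$.

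If the barrier is ignored in the middle part, the expectation in (b) becomes
\[
\int_0^\infty G(w)\,\E_Q\big[q_m(h_n+w+\Sigma^*_{r_0}-a-\Sigma_{r_0});\ A_{r_0}(a),\ A^*_{r_0}(w)\big]\,dw+O(n^{-2}),
\]
where the starred and unstarred pieces are independent. By (\ref{local}), the preceding claim, and (\ref{k1}), this expression multiplied by $n^{3/2}$ converges to $c_\eps U(a)\int GU^*$, where
\[
c_\eps=\frac{2\nu}{1-\eps}\,\E\Big[\eps^{-1/2}g\big(\varsigma_\eps(\rho'-\rho)\eps^{-1/2}\big)\Big],\qquad\varsigma_\eps=\varsigma\sqrt{\frac{1-\eps}{2\nu}},
\]
and $\rho'$ is an independent copy of $\rho$. The density of $\rho'-\rho$ is bounded, continuous, and positive at zero. Hence $c_\eps\to c_*\in(0,\infty)$ as $\eps\to0$.

It remains to bound the contribution of paths that violate the barrier in the middle part. Fix $\delta>0$. The paths with $a+\Sigma_{r_0}\le\delta\sqrt n$ contribute at most $(C\delta^2+o(1))n^{-3/2}$, with $C$ independent of $\eps$. This follows from the same computation, since $\rho'$ has a bounded density.

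For the other paths, let $r_1=\lfloor2\eps n/(3\nu)\rfloor$. The first $r_1$ and the last $r_1$ middle pieces together cover the middle part. So $\Sigma$ oscillates by more than $\delta\sqrt n/3$ over one of these two groups. By Kolmogorov's inequality, this has probability at most $C\eps/\delta^2$. The remaining middle pieces have total length at least $\eps n/4$, and give a factor $C(\eps n)^{-1/2}$ by (\ref{local}). The two outer groups give a factor $C/n$. The contribution is therefore at most $C\sqrt\eps\,\delta^{-2}n^{-3/2}$. Letting $n\to\infty$, $\eps\to0$, and $\delta\to0$, we obtain (b) with $\hat U=c_*U^*$.
\qed

\medskip
We now return to the tree. Fix $n$, a time $t_n$, a number $a\ge1$, and an integer $b\ge1$. Define $h$ and $\zeta_n$ by
\begin{equation}\label{deadline}
h=\theta(t_n-\mu n)=\tfrac32\ln n+\zeta_n .
\end{equation}
The vertices at level $n$ are called \emph{leaves}. For a leaf $y$, we have $\tau(y)\le t_n$ if and only if $V(y)\le h$. A vertex $u$ with $|u|\le n$ and $\tau(u)<\infty$ is called \emph{good} if
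\[
V(u_j)\ge-a\quad\text{for }j\le|u|,\qquad V(u_j)\ge h-b\quad\text{for }n/2<j\le|u| .
\]
Let $Y$ be the set of good leaves with $V(y)\le h$. Let $Y'\supset Y$ be the set of leaves with $V(y)\le h$ that satisfy the first of these two conditions.

\begin{lemma}\label{first}
(a) Let $\tau(u)<\infty$, $m\ge0$, $a',w\ge0$, and $h'\in\R$. Given $\cF_{\tau(u)}$, the expected number of $y\in\T(u)$ with $|y|=|u|+m$ for which $v_j=V(y_{|u|+j})-V(u)$ satisfies
\[
\min_{j\le m/4}v_j\ge-a',\qquad\min_{3m/4\le j\le m}v_j\ge h',\qquad v_m-h'\in[w,w+1]
\]
is at most $C(1+a')(1+w)e^{h'+w}(1+m)^{-3/2}$. In particular, $\E|Y|\le C(1+a)b\,e^{\zeta_n}$.

(b) There are finite $\cF_t$-measurable variables $D_t^a(x)\ge0$, $x\in\T$, with the following property. If $\zeta_n\to\zeta$, $i\ge0$ is fixed, and $G$ is bounded and measurable with compact support, then, almost surely,
\[
\E\Big[\sum_{\substack{u\in\T(x)\text{ good}\\|u|=n-i}}G(V(u)-h+b)\,\Big|\,\cF_t\Big]\to e^{\zeta}D_t^a(x)\int_0^\infty e^{w-b}G(w)\hat U(w)\,dw .
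\]
Moreover, $D_0^a(o)>0$ for all sufficiently large $a$.
\end{lemma}
\proof
(a) Use Lemma~\ref{pieces}(b), in which $e^{S_m}\le e^{h'+w+1}$. The initial pieces longer than $m/100$ have mass at most $Ce^{-cm}$. For the other initial pieces, apply Lemma~\ref{ballot}(a) to the rest of the path, with $a'+X$ in place of $a$, and integrate using Lemma~\ref{pieces}(a).

(b) Fix $k>|x|$, and restrict to the $\cF_t$-measurable event that level $k$ is not reached by time $t$. As $k\to\infty$, these events increase to an event of full probability. For $x'\in\T(x)$ with $|x'|=k$, consider the part of the sum with $u\in\T(x')$, and condition on $\cF_{\tau(x')}$. By Lemmas~\ref{pieces} and~\ref{ballot}(b), this conditional expectation has the stated limit, with $D^a_t(x)$ replaced by
\[
e^{-V(x')}\one_{\{\min_{j\le k}V(x'_j)\ge-a\}}\int U(a+V(x')+X)\,\one_{\{V(x')+\min_jv_j\ge-a\}}\,dQ_{x'} .
\]
To pass to the limit under $Q_{x'}$, discard the initial pieces longer than $\sqrt n$ and dominate the rest by Lemma~\ref{ballot}(a). By (a), the conditional expectations are bounded by a deterministic constant. We can therefore condition on $\cF_t$ and sum over $x'$. The piece of length zero shows that $D_0^a(o)>0$ for large $a$.
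\qed

\begin{lemma}\label{second}
(a) Call $u$ a \emph{crossing vertex} if $V(u)<-a\le\min_{j<|u|}V(u_j)$. The expected number of crossing vertices is at most $Ce^{-a}$.

(b) There is a random set $\cB$ of vertices with levels in $(n/2,n]$ such that $Y'\setminus Y\subset\bigcup_{u\in\cB}\T(u)$ and
\[
\E|\cB|\le C(1+a)e^{\zeta_n}\big(e^{-b/4}+(1+a+h^+)^3n^{-1/2}\big).
\]

(c) For $0\le j<n$, the expected number of pairs in $Y$ whose last common ancestor is at level $j$ is at most
\[
C_{a,b}\big(e^{2\zeta_n}(1+j)^{-3/2}+e^{\zeta_n}(n-j)^{-3}\big).
\]
\end{lemma}
\proof
(a) Apply Lemma~\ref{laplace}(b) with $s=\theta$ to the first index $\sigma$ with $V(x_\sigma)<-a$. By (\ref{boundary}), $e^a\sum_jd^j\P(\sigma=j)\le K_\theta^2$.

(b) Let $y\in Y'\setminus Y$, and let $u=y_j$ minimize $V(y_i)$ over $n/2<i\le n$. There is an integer $r$, $b<r\le h+a+1$, for which the following two properties hold:
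\begin{enumerate}
\item $V(u_i)\ge-a$ for $i\le j$, $V(u_i)\ge h-r$ for $n/2<i\le j$, and $V(u)<h-r+1$.
\item Some leaf $y\in\T(u)$ satisfies $V(y)\le h$ and $V(y_i)\ge h-r$ for $j\le i\le n$.
\end{enumerate}
Let $\cB$ consist of all the vertices $u$, $n/2<|u|=j\le n$, that have both properties for some such $r$.

By Lemma~\ref{first}(a), the expected number of vertices at level $j$ with the first property is at most $C(1+a)e^{\zeta_n-r}$ if $j>3n/4$. If $j\le3n/4$, we use only the barrier $-a$, and get the bound $C(1+a)(1+a+h^+)e^{\zeta_n-r}$. Given $\cF_{\tau(u)}$ and the first property, the same lemma bounds the probability of the second by
\[
\min\big(1,\ Cre^r(1+n-j)^{-3/2}\big).
\]
The levels $j>3n/4$ thus contribute at most
\[
C(1+a)e^{\zeta_n}\sum_{r>b}\sum_{m\ge1}\min(e^{-r},rm^{-3/2})\le C(1+a)e^{\zeta_n}\sum_{r>b}re^{-r/3}.
\]
The levels $j\le3n/4$ contribute at most $C(1+a)(1+a+h^+)e^{\zeta_n}n^{-1/2}\sum_{r\le h+a+1}r$.

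(c) Put $B=-a$ if $j\le3n/4$, and $B=h-b$ otherwise. Let $u$ be a good vertex at level $j$, let $u'$ be a child of $u$, and let $y\in Y\cap\T(u')$. An infection path to $(y,\tau(y))$ enters $\T(u')$ for the last time through an arrow from $u$, at some time $t>\tau(u)$. The free process from $(u',t)$ reaches $y$ at time $\tau(y)$. It is contained in $\xi$, so its hitting times are no smaller than those of $\xi$. Thus they also obey the two barriers between $u'$ and $y$.

It follows that $|Y\cap\T(u')|\le\Gamma(u')$, where $\Gamma(u')$ counts the pairs $(t,y)$ for which $t>\tau(u)$ is the time of an arrow from $u$ to $u'$, and the free process from $(u',t)$ obeys the barriers and reaches the leaf $y$ by time $t_n$. Given $\cF_{\tau(u)}$, the variables $\Gamma(u')$ for different children are independent, since they use disjoint Poisson processes. Put $V_t=\theta t-\gamma(j+1)$. By Lemma~\ref{first}(a) for the free process,
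\[
\begin{split}
\E[\Gamma(u')\,|\,\cF_{\tau(u)}]&\le C_b(n-j)^{-3/2}\int_{\tau(u)}^\infty(1+|V_t-B|)\,e^{h-V_t}\,dt\\
&\le C_b(n-j)^{-3/2}(1+V(u)-B)\,e^{h-V(u)} .
\end{split}
\]
The expected number of pairs is therefore at most
\[
C_b(n-j)^{-3}\,\E\sum_{|u|=j,\ u\text{ good}}(1+V(u)-B)^2e^{2h-2V(u)} .
\]
Apply Lemma~\ref{first}(a) with $h'=B$ and sum over $w=0,1,\ldots$. The last expectation is then at most $C_ae^{2h}(1+j)^{-3/2}$ if $j\le3n/4$, and at most $C_{a,b}e^hn^{-3/2}$ otherwise. It remains to use $e^h=n^{3/2}e^{\zeta_n}$.
\qed

\medskip
If $H_n\le t_n$, then there is a crossing vertex, or $\cB\ne\emptyset$, or $Y\ne\emptyset$. Taking $a=|\zeta_n|$ and $b=1$, we obtain, for all $n\ge1$,
\begin{equation}\label{tail}
\P(H_n\le t_n)\le C|\zeta_n|^4e^{\zeta_n}\qquad\text{if }\zeta_n\le-1 .
\end{equation}

\begin{lemma}\label{mart}
(a) The process $D_t^a=D_t^a(o)$ is a martingale bounded in $L^2$. It is non-decreasing in $a$ and vanishes on $\{\xi_t=\emptyset\}$.

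(b) For $k\ge1$, we have $D_t^a=\sum_{|x|=k}D^a_t(x)$ and $\sum_{|x|=k}\E[D_t^a(x)^2]\le C_ak^{-1/2}$.

(c) If $a$ and $b$ are sufficiently large and $\zeta_n\to\zeta$, then $\liminf_n\P(Y\ne\emptyset)>0$.
\end{lemma}
\proof
Fix $b$ so large that $c_b=\int_0^be^{w-b}\hat U(w)\,dw>0$. By Lemma~\ref{first}(b),
\[
\E\big[|Y\cap\T(x)|\,\big|\,\cF_t\big]\to c_be^\zeta D_t^a(x)\quad\text{almost surely}.
\]
By Lemmas~\ref{first}(a) and~\ref{second}(c), $|Y|$ is bounded in $L^2$, so the convergence also holds in $L^1$. This gives (a) and the identity in (b). Part (c) follows from $\P(Y\ne\emptyset)\ge(\E|Y|)^2/\E|Y|^2$. Finally, by Fatou's lemma, Jensen's inequality, and the same two lemmas,
\[
c_b^2e^{2\zeta}\sum_{|x|=k}\E[D^a_t(x)^2]\le\liminf_{n\to\infty}\sum_{|x|=k}\E|Y\cap\T(x)|^2\le C_{a,b}(e^{2\zeta}k^{-1/2}+e^\zeta).
\]
The variables $D_t^a(x)$ do not depend on $\zeta$, so we may divide by $e^{2\zeta}$ and let $\zeta\to\infty$.
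\qed

\medskip
Let $D^a_\infty$ be the $L^2$ limit of $D^a_t$, and let $D=\lim_{a\to\infty}D^a_\infty\in[0,\infty]$. Then $D=0$ on the event of extinction.

\section{Proofs of the main results}\label{proofs}

\subsection{The mixed Poisson limit}
Let $t_n$ satisfy (\ref{deadline}) with $\zeta_n\to\zeta$. We treat two notions of an \emph{active} leaf at the same time.
\begin{itemize}
\item[(H)] A leaf $y$ is active if $\tau(y)\le t_n$.
\item[(F)] Let $f:\{0,1,\ldots\}\to[0,\infty]$, $f\not\equiv0$. Color each vertex $x$ with $|x|\ge n$, independently of everything else, with probability $1-e^{-f(|x|-n)}$. A leaf $y$ is active if $\xi_{t_n}\cap\T(y)$ contains a colored vertex.
\end{itemize}
In both cases, an active leaf satisfies $V(y)\le h$. For $|x|=k$, let $\chi_x$ be the indicator of the event that $\T(x)$ contains an active leaf, and let $N_{k,n}=\sum_{|x|=k}\chi_x$.

\begin{proposition}\label{poisson}
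In each of the two cases there is $\kappa\in[0,\infty)$, independent of $\zeta$ and of the sequence $t_n$, such that, for $q\in[0,1]$ and with the convention $0\cdot\infty=0$,
\[
\lim_{k\to\infty}\limsup_{t\to\infty}\limsup_{n\to\infty}\E\Big|\E[q^{N_{k,n}}\,|\,\cF_t]-\exp\{-(1-q)\kappa e^\zeta D\}\Big|=0 .
\]
\end{proposition}
\proof
In this proof the constants may depend on $\zeta$, and $n$ is large compared with all the other parameters.

\emph{Anchors.} Fix $l\ge1$. Call $y\in Y$ \emph{regular} if it has cut points in both $[n-3l,n-2l]$ and $(n-2l,n-l]$. Its \emph{anchor} is $u=y_m$, where $m$ is its last cut point not exceeding $n-2l$. Call a regular leaf $y$ a \emph{witness} if it is active for the free process from $(u,\tau(u))$. A witness is active for $\xi$. Let $M_x$ be the number of vertices in $\T(x)$ that are anchors of witnesses.

Two regular leaves $y,y'$ with the same ancestor at level $n-l$ have the same anchor. Indeed, let $j\in(n-2l,n-l]$ be a cut point for $y$, and let $m\le n-2l$ be a cut point for $y'$. By (\ref{trans}), $m\to j$ on the common part of the two rays, and hence $m$ is a cut point for $y$. The roles of $y$ and $y'$ can be exchanged.

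Next, we claim that
\begin{equation}\label{nonwitness}
\E\,\#\{y\in Y:\ y\text{ is active and is not a witness}\}\le C_{a,b}\,e^{-cl}.
\end{equation}
Let $m\in[n-3l,n-2l]$. An ancestor $u$ at level $m$ of a leaf in $Y$ is good and satisfies $V(u)\le h+3\gamma l$. By Lemma~\ref{first}(a), the sum of $e^{h-V(u)}$ over all the vertices at level $m$ with these two properties has expectation at most $C_{a,b}l^2$.

Take first $m=n-3l$. By Lemma~\ref{gap}(b), (\ref{cond}), and (\ref{boundary}), the expected number of non-regular leaves of $Y$ below $u$, given $\cF_{\tau(u)}$, is at most $Ce^{h-V(u)}e^{-cl}$.

Now suppose that $y$ is regular and active, has anchor $u$ at level $m$, and is not a witness. This can happen only in case (F). The free process from $(u,\tau(u))$ reaches $y$ by time $t_n$, and at that time it differs from the wired process somewhere in $\T(y)$. In the coupling of Lemma~\ref{coupling}, both $\xi^0$ and $\xi'$ then reach $y$ by time $t_n$. By Markov's inequality, the expected number of such leaves, given $\cF_{\tau(u)}$, is at most
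\[
d^{n-m}e^{\theta(t_n-\tau(u))}F^1_{n-m}(\theta/2)^2\le Ce^{h-V(u)}e^{-\eps_\theta(n-m)} .
\]
Summing over $u$ and $m$ gives (\ref{nonwitness}).

Let $\chi'_x$ be the indicator of the event that $Y'\cap\T(x)$ contains an active leaf. If $M_x\ge1$, then $\chi'_x=1$, and $M_x-1$ is at most the number of pairs in $Y\cap\T(x)$ whose last common ancestor has level in $[k,n-l)$. If $M_x=0$ and $\chi'_x=1$, then $\T(x)$ contains a vertex of $\cB$ or a leaf counted in (\ref{nonwitness}). By Lemma~\ref{second}(b) and (c),
\begin{equation}\label{compare}
\limsup_{n\to\infty}\E\sum_{|x|=k}|\chi'_x-M_x|\le C_ae^{-b/4}+C_{a,b}(k^{-1/2}+l^{-2}).
\end{equation}

\emph{The conditional mean.} Let $u$ be a good vertex at level $n-i$, where $2l\le i\le3l$. If $|u|$ is a cut point for a leaf $y\in\T(u)$, then the hitting times between $u$ and $y$ are those of the free process from $(u,\tau(u))$. Also, $t_n-\tau(u)=(h-V(u))/\theta+\mu i$. Hence the event that $u$ is the anchor of a witness is determined by $V(u)-h$, the coloring, and the marks and arrows (including source arrows) of $\T(u)$ seen from time $\tau(u)$.

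The probability of this event given $\cF_{\tau(u)}$ therefore equals $G_i(V(u)-h+b)$. Here $G_i$ is supported in $[0,b+3\gamma l]$ and depends only on $i,l,b$ and on the notion of activity. Almost surely, level $n-3l$ is not reached by time $t$ when $n$ is large. Thus Lemma~\ref{first}(b) gives
\begin{equation}\label{mean}
\E[M_x\,|\,\cF_t]\to\omega_x:=\kappa_{l,b}\,e^\zeta D_t^a(x),\qquad\kappa_{l,b}=\sum_{i=2l}^{3l}\int_0^\infty e^{w-b}G_i(w)\hat U(w)\,dw .
\end{equation}

Fix $a$ with $D_0^a>0$. By (\ref{mean}) with $t=0$, we have $\E M_o\to\kappa_{l,b}e^\zeta D_0^a$. The variables $\chi'_x$ do not depend on $l$ or $b$. Apply (\ref{compare}) to two pairs $(l,b)$ and $(l',b')$, and let $k\to\infty$. This gives
\[
|\kappa_{l,b}-\kappa_{l',b'}|\le C(e^{-b/4}+e^{-b'/4})+C_bl^{-2}+C_{b'}l'^{-2}.
\]
Hence there is $\kappa\in[0,\infty)$ with $\lim_{b\to\infty}\limsup_{l\to\infty}|\kappa_{l,b}-\kappa|=0$. It does not depend on $a$ or on the sequence $t_n$, because $\kappa_{l,b}$ does not.

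\emph{Independence of the subtrees.} Define $\tilde\chi_x\le\chi_x$ in the same way as $\chi_x$, for the process in which the arrows from level $k-1$ to level $k$ are deleted after time $t$. The variables $\tilde\chi_x$, $|x|=k$, are independent given $\cF_t$. If $\tilde\chi_x\ne\chi_x$, then there is a source arrow into $x$ at a time $t'>t$ such that the free process from $(x,t')$ reaches level $n$ by time $t_n$. By (\ref{tail}) for the free process,
\begin{equation}\label{late}
\limsup_{n\to\infty}\E\sum_{|x|=k}(\chi_x-\tilde\chi_x)\le\delta_k(t):=C_k\int_t^\infty(1+t')^4e^{-\theta t'}\,dt' .
\end{equation}

Now let $a\ge1$ be arbitrary, and let $\Omega$ be the event that $V(u)\ge-a$ for all $|u|\le k$. It belongs to $\cF_t$ if $t\ge\mu k$. On $\Omega$, the inequality $\chi_x\ne\chi_x'$ implies that $\T(x)$ contains a crossing vertex. By Lemma~\ref{second}(a),
\begin{equation}\label{early}
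\P(\Omega^c)+\E\Big[\one_\Omega\sum_{|x|=k}(\chi_x-\chi'_x)\Big]\le Ce^{-a}.
\end{equation}

Put $\tilde p_x=\E[\tilde\chi_x\,|\,\cF_t]$. Then $\E[q^{\sum\tilde\chi_x}\,|\,\cF_t]=\prod_x(1-(1-q)\tilde p_x)$, and
\[
\Big|\prod_x\big(1-(1-q)\tilde p_x\big)-\prod_xe^{-(1-q)\omega_x}\Big|\le\min\Big(1,\ \sum_x|\tilde p_x-\omega_x|+\sum_x\omega_x^2\Big).
\]
Combining (\ref{compare})--(\ref{early}) with Lemma~\ref{mart}(b), we obtain
\begin{multline*}
\limsup_{n\to\infty}\E\Big|\E[q^{N_{k,n}}\,|\,\cF_t]-\exp\{-(1-q)\kappa_{l,b}e^\zeta D_t^a\}\Big|\\
\le2\delta_k(t)+C_{a,b,l}\,k^{-1/2}+C_{a,b}\,l^{-2}+C_ae^{-b/4}+Ce^{-a}.
\end{multline*}
It remains to let $t$, $k$, $l$, $b$, and $a$ tend to infinity, in this order.
\qed

\medskip
The event $\{N_{k,n}=0\}$ does not depend on $k$. Taking $q=0$, we get
\begin{equation}\label{void}
\lim_{n\to\infty}\P(\text{there is no active leaf})=\E\exp\{-\kappa e^\zeta D\}.
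\end{equation}

\subsection{Proof of Theorem~\ref{main}(i)}
Consider case (H), and denote its constant $\kappa$ by $\kappa_H$. Every leaf in $Y$ is active, so Lemma~\ref{mart}(c) and (\ref{void}) imply that $\kappa_H>0$. Put $Z=\kappa_HD$. With $t_n=\bar H_n+z$, we have $\zeta=\theta z$, and Proposition~\ref{poisson} gives (\ref{mainH}) and (\ref{mainP}). By (\ref{tail}) and (\ref{void}),
\[
\P(Z=\infty)\le1-\E\exp\{-e^\zeta Z\}\le C|\zeta|^4e^\zeta,\qquad\zeta\le-1,
\]
so $Z<\infty$ almost surely.

We know that $Z=0$ on the event of extinction. It remains to show that $\P(Z>0)$ is at least the survival probability. Let $A\subset\T$ be finite. Call a child $x'$ of a vertex $x\in A$ \emph{open} if $\T(x')\cap A=\emptyset$. Assign to each non-open child $x'$ a vertex of minimal level in $A\cap\T(x')$. This assignment is injective, so there are at most $|A|$ non-open children. Since $d\ge2$, at least $|A|/2$ vertices of $A$ have an open child. The subtrees of open children are disjoint.

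Take $A=\xi_t$, and choose one open child for each vertex that has one. Consider the event that the vertex does not recover during $[t,t+1]$, that it sends an arrow to this child during that interval, and that the free process started by the first such arrow advances $n$ generations within time $\bar H_n$. Given $\cF_t$, these events are independent. By Lemma~\ref{mart}(c) for the free process, each has probability at least $c$ when $n$ is large. Hence, by (\ref{mainH}),
\[
\P(Z>0)\ge\lim_{n\to\infty}\P(H_n\le\bar H_n+t+1)\ge\E\big[1-(1-c)^{|\xi_t|/2}\big].
\]
From configurations of bounded size, the probability of extinction is bounded away from zero. Thus $|\xi_t|\to\infty$ almost surely on survival, and the right-hand side tends to the survival probability as $t\to\infty$.
\qed

\subsection{Proof of Theorem~\ref{main}(ii)}
Let $t=t_n$ satisfy $n-\bar R_t\to z$. Then (\ref{deadline}) holds with
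\[
\zeta_n\to\zeta=-\gamma z+\tfrac32\ln\mu .
\]
Shifting $n$ by a constant, which only changes $\kappa_f$, we may assume that $f$ vanishes on the negative integers. In case (F), the probability that there is no active leaf equals the left-hand side of (\ref{mainF}). Thus (\ref{void}) gives (\ref{mainF}) with $\kappa_f=\mu^{3/2}\kappa/\kappa_H$.

To see that $\kappa_f>0$, apply Lemma~\ref{mart}(c) with $t_n-1$ in place of $t_n$. With probability bounded away from zero, some leaf is infected at some time in $[t_n-1-b/\theta,t_n-1]$. Fix $i$ with $f(i)>0$, and apply the strong Markov property at the first such time. With probability bounded away from zero, a given descendant of that leaf at level $n+i$ is infected within one unit of time, stays infected until $t_n$, and is colored. So the limit in (\ref{void}) is less than one.

The number of infected sites at level $n$ at time $t_n$ is at most $|Y|$, unless there is a crossing vertex or $\cB\ne\emptyset$. By Lemmas~\ref{first}(a) and~\ref{second}, this number is tight. The same applies to each level $n+i$. Together with (\ref{mainF}), this gives the joint convergence in distribution.

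Finally, let $f$ equal $\infty$ on the non-negative integers and zero elsewhere, and put $\kappa_R=\kappa_f$. Then the left-hand side of (\ref{mainF}) is $\P(R_t<n)$. Hence the difference in (\ref{mainR}) tends to zero along every sequence for which $n-\bar R_t$ is bounded. Both terms of the difference are monotone in $n$, and both lie between $\P(\xi_t=\emptyset)$ and $1$. The function $\E\exp\{-\kappa_RZe^{-\gamma z}\}$ tends to $1$ as $z\to\infty$, and to $\P(Z=0)=\lim_{t\to\infty}\P(\xi_t=\emptyset)$ as $z\to-\infty$. The convergence is therefore uniform in $n$.
\qed

\end{document}
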